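\documentclass[leqno,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{subsection}
\newtheorem{mainthm}{Theorem}
\newtheorem{teo}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{pro}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\title{Singularities of irreducible theta divisors\\ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
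\maketitle

\begin{abstract}
Over the complex numbers, an irreducible theta divisor is expected to be only about half as singular as Koll\'ar's bound allows. This paper shows that, for weighted multiplicities and minimal log discrepancies, there is no such improvement in any characteristic $p>0$. In every dimension $g\ge 2p-1$ there is an ordinary principally polarized abelian variety whose theta divisor is irreducible and has minimal log discrepancy exactly $2p-2$ in each codimension from $2p-1$ to $g$. The same construction gives irreducible theta divisors containing almost as many torsion points as in a product of elliptic curves, and counterexamples to Nadel vanishing on ordinary abelian varieties.
\end{abstract}

\section*{Introduction}

Let $(A,\Theta)$ be a principally polarized abelian variety (ppav) of dimension $g$, and let $W\subset A$ be a subvariety of codimension $c$. The pair $(A,\Theta)$ is log canonical, by Koll\'ar \cite{kollar} over $\CC$ and by Hacon \cite{hacon} in positive characteristic. In particular $\mult_W\Theta\le c$, and products attain this bound. For indecomposable complex ppavs of dimension at most five, Casalaina-Martin \cite{cm} proved the much stronger inequality
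\[
\mult_W\Theta\le (c+1)/2. \tag{$\ast$}
\]
It is conjectured in all dimensions. Musta\c{t}\u{a} and Popa \cite{mp} proved it for isolated singularities. Meng and Popa \cite{mengpopa} proved it for $g\le 6$, and deduced the general case from the generic vanishing conjecture of Pareschi and Popa; see also Huang and Jiang \cite{hj} and Schnell and Yang \cite{sy}.

These recent approaches rest on vanishing theorems, and they control more than the multiplicity. For instance, they predict that at a singular point of an irreducible theta divisor, the multiplicity with respect to any weights is at most two thirds of the sum of the weights (cf.\ Remark \ref{remcx}). Log canonicity gives only the sum of the weights. One can ask whether a gap of this kind between indecomposable ppavs and products exists over every field. The first result of this paper is that it exists in no positive characteristic.

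Note that ($\ast$) says that the blow-up of $W$ has log discrepancy at least $(c-1)/2$ for the pair $(A,\Theta)$. We write $\mld_W(A,\Theta)$ for the least log discrepancy of a divisor with center $W$.

\begin{mainthm}\label{teo1}
Let $k$ be an algebraically closed field of characteristic $p>0$, and let $g\ge 2p-1$. There is an ordinary ppav $(A,\Theta)$ of dimension $g$ over $k$, with $\Theta$ reduced and irreducible, having the following property. For every $c$ with $2p-1\le c\le g$ there is an abelian subvariety $W\subset A$ of codimension $c$ such that
\begin{itemize}
\item[\textnormal{(a)}] for suitable parameters at the generic point of $W$, of weights $(p,1,\dots,1)$, the weighted multiplicity of $\Theta$ is $c-p+1$;
\item[\textnormal{(b)}] $\mld_W(A,\Theta)=2p-2$.
\end{itemize}
\end{mainthm}

The sum of the weights is $c+p-1$, so the ratio of the weighted multiplicity to this sum tends to one. Thus the bound of Koll\'ar and Hacon is asymptotically sharp for \emph{irreducible} theta divisors. A more general statement, which includes the weighted tangent cone, is given in Theorem \ref{teomld}.

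\medskip
The reason behind Theorem \ref{teo1} is that in characteristic $p$ the factors of a product can be joined together at a cost which does not depend on their number.

\begin{mainthm}\label{teo2}
Let $(P,\Xi)$ be a product of at least $2p-1$ ppavs over $k$, each of positive $p$-rank and with integral theta divisor. There are a ppav $(A,\Theta)$ with $\Theta$ integral, an \'etale isogeny $\pi:B\to P$ and a purely inseparable isogeny $\rho:B\to A$, both of degree $p$, such that $\rho^*\Theta\sim\pi^*\Xi$ and
$$
\mult_b\rho^*\Theta\ \ge\ \mult_{\pi(b)}\Xi-(p-1)\qquad\text{for all } b\in B.
$$
\end{mainthm}

This also applies to torsion points. Over $\CC$, a theta divisor misses at least $(n^2-1)^g$ points of $A[n]$, with equality only for products of elliptic curves; this is due to Pareschi and Salvati Manni \cite{psm} for $n=2$ and to Pareschi \cite{pareschi} in general. For fixed $n\ge 2$ prime to $p$, the irreducible theta divisors of Theorem \ref{teo1} miss only $O(g^{p-1}(n^2-1)^g)$ of these points (Corollary \ref{cortors}).

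Finally, the construction shows directly that the vanishing theorems used over $\CC$ are not available.

\begin{mainthm}\label{teo3}
For every $g\ge p$ there are an ordinary ppav $(A,\Theta)$ of dimension $g$ over $k$ and an effective $\QQ$-divisor $\Delta\equiv\bigl(1+\frac{p-1}{g}\bigr)\Theta$ such that $(A,\Delta)$ is log canonical, the multiplier ideal $\JJ(\Delta)$ is the ideal of $p$ distinct points, and
$$
H^1\bigl(A,\OO_A(2\Theta)\otimes\alpha\otimes\JJ(\Delta)\bigr)\ne 0
$$
for some $\alpha\in\Pic^0(A)$. Since $2\Theta-\Delta$ is ample, Nadel vanishing fails on $A$.
\end{mainthm}

Vanishing theorems are of course known to fail in positive characteristic in other settings; see Raynaud \cite{raynaud}, Cascini and Tanaka \cite{ct}, and, for generic vanishing, Hacon and Kov\'acs \cite{hk}.

\medskip
We should be clear about the limits of these results. They concern the weighted and birational forms of ($\ast$). The unweighted inequality does hold along the subvarieties of Theorem \ref{teo1} (Remark \ref{remmult}), and this paper settles neither the complex conjecture nor its equality case.

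We work throughout over an algebraically closed field $k$ of characteristic $p>0$. Passing from one principal polarization to another through a polarization of degree $p$ is a classical device, analogous to Kneser's neighbors of lattices; it rests on Mumford's theory of descent \cite{mumford}. The observation used here is that when one descends along $\mu_p$, the new theta function is obtained from the old one by a differential operator of order $p-1$, rather than by summing translates. Section 1 studies this operator locally and recalls what is needed about valuations and theta divisors. Section 2.1 contains the construction and the proof of Theorem \ref{teo2}. Theorems \ref{teo1} and \ref{teo3} are proven in Sections 2.2 and 2.3.

\section{Preliminaries}

\subsection{Weighted multiplicities and log discrepancies}

Let $X$ be a smooth variety. A divisorial valuation is one of the form $v=\ord_F$, where $F$ is a prime divisor on a normal variety $Y$ with a birational morphism to $X$. Set $a(v)=1+\ord_FK_{Y/X}$. For an effective $\QQ$-divisor $\Delta$ on $X$, the log discrepancy of $v$ is $a(v)-v(\Delta)$. The pair $(X,\Delta)$ is log canonical if all log discrepancies are nonnegative. The multiplier ideal $\JJ(\Delta)$ consists of the functions $f$ with $v(f)>v(\Delta)-a(v)$ for all $v$. None of these definitions requires a resolution of singularities.

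Simple normal crossing pairs are log canonical in every characteristic (\cite{kollarmmp}, Corollary 2.11). Thus if $x_1,\dots,x_r$ are part of a regular system of parameters at the generic point of the center of $v$, then
\begin{equation}\label{eqsnc}
a(v)\ge v(x_1)+\dots+v(x_r).
\end{equation}

Let $W\subset X$ be a subvariety of codimension $c\ge 2$, with local ring $(S,\nn)$ and residue field $\kappa$. Let $w,y_2,\dots,y_c$ be a regular system of parameters, and give $w$ weight $p$ and each $y_i$ weight one. The weighted multiplicity $\wt(f)$ of $f\in S$ is the least weight of a monomial in the expansion of $f$ in $\widehat S\cong\kappa[[w,y_2,\dots,y_c]]$. This is the order along the exceptional divisor of the weighted blow-up. In the chart $w=y_2^pw'$, $y_i=y_2y_i'$ $(i\ge 3)$, the Jacobian is $y_2^{p+c-2}$, so
\begin{equation}\label{eqwt}
a(\wt)=c+p-1.
\end{equation}

Lower bounds for log discrepancies will come from Fedder's criterion, together with the theorem of Hara and Watanabe that $F$-pure pairs are log canonical.

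\begin{lem}[\cite{hw}]\label{lemhw}
Let $f\in S$, and suppose that $f^{q-1}\notin(w^q,y_2^q,\dots,y_c^q)$ for every power $q$ of $p$. Then $a(v)\ge v(f)$ for every divisorial valuation $v$ with center $W$. \qed
\end{lem}

\subsection{Quotients by $\mu_p$}\label{secmu}

Let $B$ be an abelian variety, let $H\cong\mu_p$ be a subgroup scheme, and let $\rho:B\to A=B/H$ be the quotient. The action of $H$ is a $\ZZ/p$-grading of $\rho_*\OO_B$, whose part of degree zero is $\OO_A$. Let $D$ be the derivation which is multiplication by $j$ in degree $j$. It is an invariant vector field on $B$ spanning $\Lie H$. By Fermat's little theorem,
$$
1-D^{p-1}:\rho_*\OO_B\longrightarrow\OO_A
$$
is the $\OO_A$-linear projection onto degree zero.

Let $V\subset B$ be a subvariety with local ring $(R,\mm)$, and let $S$ be the local ring of $\rho(V)$. Since $\rho$ is a homeomorphism, $S$ is the kernel of $D$ on $R$.

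\begin{lem}\label{lemcoord}
Let $t=z_1,z_2,\dots,z_c$ be part of a regular system of parameters of $R$, and suppose that $Dt$ is a unit.
\begin{itemize}
\item[\textnormal{(a)}] $R$ is free over $S$ with basis $1,t,\dots,t^{p-1}$. In particular we can write $z_i=y_i+tr_i$ with $y_i\in S$ and $r_i\in R$.
\item[\textnormal{(b)}] The elements $w=t^p,y_2,\dots,y_c$ are part of a regular system of parameters of $S$.
\item[\textnormal{(c)}] If $c=\dim R\ge 2$, the restriction to $S$ of the $\mm$-adic order is the valuation $\wt$ attached to these parameters.
\end{itemize}
\end{lem}

\begin{proof}
The extension $k(B)/k(A)$ has degree $p$ and $t\notin k(A)$. Hence any $f\in R$ is uniquely $\sum_{j<p}f_jt^j$ with $f_j\in k(A)$. The derivation $(Dt)^{-1}D$ preserves $R$ and acts on this expression as $d/dt$. Applying it $p-1$ times shows that $f_{p-1}\in R\cap k(A)=S$, and (a) follows by descending induction.

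By (a), $S/wS\cong R/tR$, and $y_i$ maps to $z_i$. This proves (b), and shows that $S$ and $R$ have the same residue field $\kappa$. Under the hypothesis of (c), the inclusion of completions is therefore $\kappa[[t^p,y_2,\dots,y_c]]\subset\kappa[[t,y_2,\dots,y_c]]$, which gives the last assertion.
\end{proof}

We write $e_j$ for the elementary symmetric polynomial of degree $j$. It is understood to be zero if $j$ is negative or exceeds the number of variables. Parameters of $R$ and their classes in $\gr_\mm R$ will be denoted by the same letters.

\begin{pro}\label{proinit}
In the situation of Lemma \ref{lemcoord}, suppose that $c\ge p$ and that $Dz_i\equiv 1\pmod\mm$ for all $i$. Let $u\in R$ be a unit. Then
$$
s=(1-D^{p-1})(uz_1\cdots z_c)
$$
has $\mm$-adic order $c-p+1$. Up to the nonzero class of $u$ in $\kappa$, its initial form is
\begin{equation}\label{eqh}
e_{c-p+1}(z_1,\dots,z_c)=\sum_{r\ge 0}w^r\,e_{c+1-p(r+1)}(y_2,\dots,y_c).
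\end{equation}
\end{pro}

\begin{proof}
Since $D\mm^{j}\subseteq\mm^{j-1}$, the derivation $D$ induces a $\kappa$-linear derivation $\bar D$ of degree $-1$ on $\gr_\mm R$, with $\bar Dz_i=1$. By the Leibniz rule and Wilson's theorem,
$$
-\bar D^{p-1}(z_1\cdots z_c)=-(p-1)!\,e_{c-p+1}(z_1,\dots,z_c)=e_{c-p+1}(z_1,\dots,z_c).
$$
This is nonzero. The remaining term $uz_1\cdots z_c$ of $s$ has order $c$, so it does not affect the initial form.

Applying $D$ to $z_i=y_i+tr_i$ gives $r_i\equiv 1\pmod\mm$. Thus $z_i=t+y_i$ in $\gr_\mm R$, and
$$
z_1\cdots z_c=\sum_j t^j\,e_{c-j}(y_2,\dots,y_c).
$$
Now $\bar Dy_i=0$, while $-\bar D^{p-1}t^j$ equals $t^{j-p+1}$ if $j\equiv-1\pmod p$ and is zero otherwise. This proves \eqref{eqh}.
\end{proof}

The next lemma says that the tangent cone just found is irreducible, and is not a cone over a hypersurface in fewer variables.

\begin{lem}\label{lemsym}
Let $n\ge 2p-1$ and $e=e_{n-p+1}\in k[z_1,\dots,z_n]$. Then $e$ is irreducible. If $u\in k^n$ and $e(z+\lambda u)=e(z)$ identically in $z$ and $\lambda$, then $u=0$.
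\end{lem}

\begin{proof}
Put $m=n-p+1$, so that $0<m<n$. Since $e$ has degree one in each variable, a nontrivial factorization would divide the variables into two nonempty sets $I$ and $J$, with $e$ homogeneous in the variables of $I$. Choose $i\in I$, $j\in J$, and a set of $m$ indices containing $i$ but not $j$. Exchanging $i$ for $j$ gives two monomials of $e$ having different degrees in the variables of $I$, which is a contradiction.

For $1\le j\le m$ and a set $T$ of $p-1+j$ indices, the coefficient of $\lambda^j\prod_{i\notin T}z_i$ in $e(z+\lambda u)$ is $e_j(u_i:i\in T)$. By hypothesis these coefficients vanish. Taking $j=1$, the sum of any $p$ of the $u_i$ is zero. Since $n>p$, the $u_i$ are all equal. Taking $j=p$ then gives $\binom{2p-1}{p}u_1^p=0$, and $\binom{2p-1}{p}\equiv 1\pmod p$.
\end{proof}

\subsection{Theta divisors}

We record three familiar facts, with proofs valid in every characteristic. The argument for (c) is the one used by Meng and Popa \cite{mengpopa}.

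\begin{lem}\label{lemtheta}
Let $(A,\Theta)$ be a ppav of dimension $g$.
\begin{itemize}
\item[\textnormal{(a)}] If $\Theta=\Theta'+\Theta''$ with both summands effective and nonzero, then $\Theta'$ is invariant under translation by a nonzero abelian subvariety.
\item[\textnormal{(b)}] If $\Theta$ is integral, every nonzero invariant vector field is transverse to $\Theta$ at a general point.
\item[\textnormal{(c)}] For any points $x,y\in A$ there is an $\alpha\in\Pic^0(A)$ such that every section of $\OO_A(2\Theta)\otimes\alpha$ vanishing at $x$ also vanishes at $y$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Effective divisors on $A$ are nef. If $\Theta'$ were ample, Riemann--Roch would give
$$
g!=\Theta^g\ge(\Theta')^g+g\,(\Theta')^{g-1}\cdot\Theta''>g!.
$$
So $\Theta'$ is not ample, and its stabilizer is infinite (\cite{mumford}, \S 6, Application 1).

(b) Otherwise, since $\Theta$ is integral, the vector field preserves the ideal of $\Theta$. The corresponding $k[\epsilon]$-point of $A$ then lies in the kernel of the polarization, which is trivial.

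(c) Let $N=\OO_A(\Theta)$, let $m:A\times A\to A$ be the addition, and set $\iota(z)=x+y-z$. The line bundle $N\boxtimes N$ is ample on the fibers of $m$. Hence its higher direct images vanish, and $\mathcal E=m_*(N\boxtimes N)$ is a vector bundle whose fiber at $x+y$ is $H^0(A,N\otimes\iota^*N)$. By \cite{mukai}, the Fourier--Mukai transform of $\mathcal E$ is the square of the transform of $N$, and so is a line bundle. It follows that $\mathcal E$ is simple, and the exchange of the two factors of $A\times A$ acts on it by a scalar. Therefore $\iota$ preserves the zero divisor of every section of $N\otimes\iota^*N$. This line bundle is of the form $N^2\otimes\alpha$, and $\iota(x)=y$.
\end{proof}

\section{Theta divisors obtained by inseparable descent}

\subsection{General statements}\label{secconstr}

We fix the following notation for the rest of the paper. Let $(P_i,\Xi_i)$, for $1\le i\le n$, be ppavs of positive $p$-rank with $\Xi_i$ integral, and let $(P,\Xi)$ be their product. Choose an embedding of $\mu_p$ in each $P_i$, and let $G\subset P$ be the image of the diagonal embedding. Let $M=\OO_P(\Xi)$, with associated isomorphism $\phi_M:P\to\widehat P$.

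Define $\pi:B\to P$ to be the isogeny dual to $\widehat P\to\widehat P/\phi_M(G)$. Its kernel is the Cartier dual $\ZZ/p$ of $G$, so $\pi$ is \'etale of degree $p$. Put $L=\pi^*M$. Then $\chi(L)=p$, and the kernel of $\phi_L=\widehat\pi\circ\phi_M\circ\pi$ is $\pi^{-1}(G)$. The identity component $H$ of this kernel maps isomorphically onto $G$.

The commutator pairing of $L$ is trivial on $H$, since there is no nonzero homomorphism from $\mu_p$ to its Cartier dual. By \cite{mumford}, \S 23, the line bundle $L$ descends along
$$
\rho:B\longrightarrow A=B/H.
$$
Write $L=\rho^*N$. Then $N$ is ample and $\chi(N)=1$, so the divisor $\Theta$ of its unique section is a principal polarization on $A$.

Let $D$ be the vector field of Section \ref{secmu}. Under the identification $\Lie B=\bigoplus_i\Lie P_i$, all of its components $D_i$ are nonzero. By Lemma \ref{lemtheta}(b), the open set $U_i\subseteq\Xi_i$ where $D_i$ is transverse to $\Xi_i$ is dense; note that $U_i$ is smooth. Let $Z_i\subset B$ be the pull-back of $\Xi_i$, and let $\sigma\in H^0(B,L)$ be a section with divisor $\pi^*\Xi=\sum_iZ_i$.

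Since $1-D^{p-1}$ is $\OO_A$-linear, it defines a map from $\rho_*L=N\otimes\rho_*\OO_B$ to $N$. We obtain a section
\begin{equation}\label{eqtheta}
\theta=(1-D^{p-1})\,\sigma\ \in\ H^0(A,N).
\end{equation}
In a local frame of $L$ pulled back from $N$, this is an identity between functions.

\begin{pro}\label{proirr}
If $n\ge 2p-1$, then $\theta\ne 0$, and its divisor $\Theta$ is integral.
\end{pro}

\begin{proof}
Let $U$ be a connected component of $\pi^{-1}(U_1\times\dots\times U_n)$. It is smooth and irreducible, and maps onto $\prod_iU_i$. At a closed point $b\in U$, local equations $z_1,\dots,z_n$ of the $Z_i$ are part of a regular system of parameters, and the $Dz_i$ are units. Replacing $z_i$ by $z_i/Dz_i$, we may assume that $Dz_i\equiv 1$ at $b$. By Proposition \ref{proinit}, the initial form of $\rho^*\theta$ at $b$ is a nonzero multiple of $e=e_{n-p+1}(z_1,\dots,z_n)$. In particular $\theta\ne 0$.

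By Lemma \ref{lemsym} this form is irreducible. Thus exactly one component $\Theta'$ of $\Theta$ passes through $\rho(b)$, and it occurs in $\Theta$ with coefficient one. As $\rho(U)$ is irreducible and contained in $\Theta$, this component is the same for all $b\in U$.

Suppose that $\Theta\ne\Theta'$. By Lemma \ref{lemtheta}(a), the divisor $\rho^*\Theta'$ is invariant under a nonzero abelian subvariety $B'\subset B$. Since $B'$ is reduced, the pull-backs of $\rho^*\Theta'$ under the addition and the projection $B'\times B\to B$ coincide. Comparing their initial forms at $(0,b)$, we see that $e$ is invariant under translation by $\Lie B'$.

Take $u\in\Lie B'$, with components $u_i\in\Lie P_i$. Lemma \ref{lemsym} gives $dz_i(u)=0$ at $b$ for all $i$. Since $b\in U$ is arbitrary, $u_i$ is tangent to $\Xi_i$ at every point of $U_i$. Hence $u_i=0$ by Lemma \ref{lemtheta}(b). This shows that $\Lie B'=0$, a contradiction.
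\end{proof}

\begin{proof}[Proof of Theorem \ref{teo2}]
In view of Proposition \ref{proirr}, only the inequality remains. It follows from \eqref{eqtheta}, since a derivation lowers the order of vanishing at a point by at most one.
\end{proof}

\subsection{Proof of Theorem \ref{teo1}}

\begin{teo}\label{teomld}
Suppose $2p-1\le c\le n$. Let $V$ be an irreducible component of the intersection of $c$ of the divisors $Z_i$, and let $W=\rho(V)$. There are parameters $w,y_2,\dots,y_c$ at the generic point of $W$, of weights $(p,1,\dots,1)$, for which $\wt(\theta)=c-p+1$ and the weighted initial form of $\theta$ is a nonzero multiple of
$$
h=\sum_{r\ge 0}w^r\,e_{c+1-p(r+1)}(y_2,\dots,y_c).
$$
Moreover $\mld_W(A,\Theta)=2p-2$, and this value is attained by $\wt$.
\end{teo}

\begin{proof}
Renumber so that the divisors are $Z_1,\dots,Z_c$. The generic point of $V$ lies over $U_i$ for each $i\le c$. Hence local equations $z_1,\dots,z_c$ of these divisors form a regular system of parameters there, and after rescaling we have $Dz_i\equiv 1$. The other $Z_i$ do not contain $V$, so $\sigma=uz_1\cdots z_c$ with $u$ a unit. The first statement now follows from Proposition \ref{proinit} and Lemma \ref{lemcoord}(c). By \eqref{eqwt},
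$$
a(\wt)-\wt(\theta)=(c+p-1)-(c-p+1)=2p-2.
$$

It remains to show that no valuation with center $W$ does better. Divide $\{2,\dots,c\}$ into a set $I$ with $c-2p+1$ elements and a set $J$ with $2p-2$ elements. Write $y_I$ and $y_J$ for the products of the corresponding variables. On setting $y_j=0$ for $j\in J$, the term $r=0$ of $h$ vanishes, since its degree $c+1-p$ exceeds the size of $I$. The term $r=1$ becomes $wy_I$. Thus
$$
h\equiv w\,y_I+w^2h'\pmod{(y_j:j\in J)}
$$
for some polynomial $h'$.

Let $q$ be a power of $p$. By this congruence, the monomial $(wy_I)^{q-1}$ has coefficient one in $h^{q-1}$. Consequently the monomial $(wy_2\cdots y_c)^{q-1}$ occurs in the weighted initial form of $(\theta y_J)^{q-1}$, and therefore in its power series expansion. So
$$
(\theta y_J)^{q-1}\notin(w^q,y_2^q,\dots,y_c^q).
$$
By Lemma \ref{lemhw}, every divisorial valuation $v$ with center $W$ satisfies
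$$
a(v)-v(\theta)\ \ge\ \sum_{j\in J}v(y_j)\ \ge\ 2p-2.
$$
This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo1}]
Take $n=g$, and let the $P_i$ be ordinary elliptic curves with $\Xi_i$ the origin. Then $A$ is ordinary, being isogenous to $P$, and $\Theta$ is integral by Proposition \ref{proirr}. The identity component $V$ of $Z_1\cap\dots\cap Z_c$ is an abelian subvariety of codimension $c$, and so is $W=\rho(V)$. Now apply Theorem \ref{teomld}.
\end{proof}

We have the following consequence for torsion points.

\begin{cor}\label{cortors}
Let $(A,\Theta)$ be the ppav just constructed, and let $m\ge 2$ be prime to $p$. The number of points of $A[m]$ which do not lie on $\Theta$ is at most
$$
\sum_{j=0}^{p-1}\binom{g}{j}(m^2-1)^{g-j}.
$$
\end{cor}

\begin{proof}
The isogenies $\pi$ and $\rho$ identify $B[m]$ with $P[m]$ and with $A[m]$. The multiplicity of $\Xi$ at $\pi(b)$ is the number of zero coordinates of $\pi(b)$. By Theorem \ref{teo2}, $\rho(b)\in\Theta$ as soon as this number is at least $p$. The sum counts the remaining points of $P[m]$.
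\end{proof}

\begin{rem}\label{remmult}
The subvarieties $W$ of Theorem \ref{teomld} satisfy ($\ast$). Write $c+1=p(r+1)+j$ with $0\le j\le p-1$. Then $h$ contains a monomial of ordinary degree $r+j$, and $2(r+j)\le c$. On the other hand, a monomial of degree $d$ has weight at most $pd$. Hence
$$
\lfloor c/p\rfloor\le\mult_W\Theta\le c/2.
$$
So the ordinary blow-up of $W$ does not detect how singular $\Theta$ is.
\end{rem}

\subsection{Multiplier ideals}

In this section $n=g\ge p$, the $P_i$ are ordinary elliptic curves, and $\Xi_i$ is the origin. Proposition \ref{proirr} will not be needed. The divisor $\sum_iZ_i$ has simple normal crossings, and $D$ is transverse to each $Z_i$ at every point.

If $z_i$ is a local equation of $Z_i$, then $z_i^p\in\OO_A$. These functions define an effective divisor $\Delta_i$ on $A$ with $\rho^*\Delta_i=pZ_i$. In particular $\sum_i\Delta_i\equiv p\Theta$. The intersection of all the $\Delta_i$ is supported on $\rho(\ker\pi)$, which consists of $p$ points.

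\begin{lem}\label{lemlct}
Let $v$ be a divisorial valuation on $A$ whose center is contained in exactly $c\ge 1$ of the $\Delta_i$. Then
$$
a(v)\ \ge\ \frac{c+p-1}{pc}\;v(\Delta_1+\dots+\Delta_g).
$$
\end{lem}

\begin{proof}
Let $d_i=v(\Delta_i)$, and renumber so that $d_1\ge\dots\ge d_c>0$. Apply Lemma \ref{lemcoord} at the generic point of the center, with $t=z_1$. Then $v(w)=d_1$. For $2\le i\le c$ we have $y_i^p=z_i^p-wr_i^p$ with $r_i^p\in S$, so that $v(y_i)\ge d_i/p$. By \eqref{eqsnc},
$$
a(v)\ \ge\ d_1+\frac1p\sum_{i=2}^cd_i
\ =\ \frac{p-1}{p}\,d_1+\frac1p\sum_{i=1}^cd_i
\ \ge\ \Bigl(\frac{p-1}{pc}+\frac1p\Bigr)\sum_{i=1}^cd_i,
$$
as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo3}]
Set
$$
\Delta=\frac{g+p-1}{pg}\sum_{i=1}^g\Delta_i\ \equiv\ \Bigl(1+\frac{p-1}{g}\Bigr)\Theta.
$$
The function $(c+p-1)/c$ is strictly decreasing in $c$. By Lemma \ref{lemlct}, all log discrepancies of $(A,\Delta)$ are nonnegative, and they are positive unless the center is a point of $\rho(\ker\pi)$. At such a point, the valuation $\wt$ of Lemma \ref{lemcoord}(c) has $\wt(\Delta_i)=p$ for all $i$. Thus $\wt(\Delta)=g+p-1=a(\wt)$. It follows that $(A,\Delta)$ is log canonical, and that $\JJ(\Delta)$ is the ideal of the reduced set $\rho(\ker\pi)$.

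Choose two distinct points $x,y$ of this set, and let $\alpha$ be as in Lemma \ref{lemtheta}(c). Then $H^0(A,\OO_A(2\Theta)\otimes\alpha)$ does not surject onto the sections over $\rho(\ker\pi)$. Therefore
$$
H^1\bigl(A,\OO_A(2\Theta)\otimes\alpha\otimes\JJ(\Delta)\bigr)\ne 0.
$$
Finally, $2\Theta-\Delta\equiv\frac{g-p+1}{g}\,\Theta$ is ample because $g\ge p$.
\end{proof}

\begin{rem}
On $B$ the same phenomenon appears with ordinary multiplicities. As in the proof of Proposition \ref{proinit}, the sections $\sigma,D\sigma,\dots,D^{p-1}\sigma$ vanish at the origin to orders exactly $g,g-1,\dots,g-p+1$. They therefore form a basis of $H^0(B,L)$. For $g\ge 2p-1$, the proof of Proposition \ref{proirr} shows that $\rho^*\Theta$ is integral, so $|L|$ has no fixed divisor. Nevertheless every member of $|L|$ has multiplicity at least $g-p+1$ at the origin.
\end{rem}

\begin{rem}\label{remcx}
For comparison, suppose that Theorem \ref{teo1}(a) held on an indecomposable complex ppav for some $c$ with $5(p-1)<c<g$. At a singular point of a hypersurface, the minimal exponent is at most the sum of the weights divided by the weighted multiplicity \cite{cdm}. The minimal exponent of $\Theta$ along $W$ would then be less than $3/2$, and the zero scheme of the first Hodge ideal would have positive dimension. Assuming the generic vanishing conjecture, the argument of Meng and Popa \cite{mengpopa} forces $A$ to be a hyperelliptic Jacobian. But in that case the minimal exponent equals $3/2$, by Schnell and Yang \cite{sy}. So, granting that conjecture, the examples of this paper have no complex counterpart.
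\end{rem}

\end{document}
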